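# A simple non-linear sign gate with feed-forward, and the optimal gate for one ancilla photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a non-linear sign gate that uses one ancilla photon and one conditional sign flip, and succeeds with probability $1-1/\sqrt2\approx0.293$. Dividing its first detection into many weak ones raises this to a closed-form limit $p_*\approx0.2984$. We prove that $p_*$ is optimal for one ancilla photon, passive linear optics, photon counting and arbitrary feed-forward, even when laser light is freely available.

---

Knill, Laflamme and Milburn [1] showed that photon counting can supply the non-linearity needed for optical quantum computing. Their elementary operation is the non-linear sign (NLS) gate,

$$\alpha|0\rangle+\beta|1\rangle+\gamma|2\rangle\;\to\;\alpha|0\rangle+\beta|1\rangle-\gamma|2\rangle, \tag{1}$$

which they heralded with probability $1/4$ using one ancilla photon. Rudolph and Pan [2] and Ralph *et al.* [3] gave simpler circuits with success probability $(3-\sqrt2)/7\approx0.227$.

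Without feed-forward the value $1/4$ cannot be exceeded, as conjectured by Scheel and Lütkenhaus [4] and proved by Eisert [5]. Scheel *et al.* [6] used feed-forward to repair failed outcomes with a second network and a second ancilla photon. They obtained $0.272$, and about $0.28$ after numerically optimizing both networks together (see also [7]). Here we exceed both values without the second photon, and we find the exact limit.

*With one ancilla photon, passive linear optics, photon counting and arbitrary feed-forward, the supremum of the success probability of the gate (1) is*

$$p_*=1-\frac{4+\sqrt2}{7}\;e^{\,2-3/\sqrt2}\,\bigl(5-3\sqrt2\bigr)^{\sqrt2-3/2}\approx0.2984 . \tag{2}$$

*Ancillas in coherent states do not increase it. A single round of feed-forward suffices for $1-1/\sqrt2\approx0.2929$.*

The single-round gate is shown in Fig. 1, and is built on the circuit of [2]. The signal enters with horizontal ($H$) polarization and is rotated by an angle $\sigma$. The ancilla enters with vertical ($V$) polarization and is rotated by $\rho$. They meet at a polarizing beamsplitter (PBS), which sends the $H$ part of the signal and the $V$ part of the ancilla into a main beam, and the other two parts into a side beam. Detectors $D_\pm$ count the photons of the side beam in the polarizations $(V\pm H)/\sqrt2$.

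The main beam is delayed until these counts are known. It is then rotated by $-\theta$ if $D_-$ has fired, and by $\theta$ otherwise. Its $V$ component goes to a detector $D_2$ and its $H$ component is the output. We declare success whenever the three detectors count exactly one photon in total. The circuit of [2] corresponds to $\rho=0$, with every count in the side beam treated as a failure.

```
                |1_V>
                  |
                 (ρ)
                  |     main beam
|ψ_in> ---(σ)--- PBS --- delay ---(±θ)--- PBS --- |ψ_out>
                  |                 :      |
      side beam (45°)               :     D_2
                  |                 :
          D_+ -- PBS -- D_- ........:
```

**Fig. 1.** *An NLS gate with one ancilla photon and one round of feed-forward. Parentheses denote polarization rotators, and the dotted line carries one classical bit.*

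To analyse this circuit and all later ones, we attach to each mode a row $v=(v_1,v_2)$. Here $v_1$ is the amplitude for a signal photon to reach the mode, and $v_2$ is the amplitude for the ancilla photon to reach it. Suppose that the output has row $w$, that one photon is found in a mode with row $v$, and that all other modes are empty. Either the ancilla was detected, or it took the place of one of the $n$ signal photons. Thus $|n\rangle\to K_n|n\rangle$ with

$$K_n(w,v)=w_1^{\,n}v_2+n\,w_1^{\,n-1}w_2v_1 . \tag{3}$$

We need $K_0=K_1=-K_2\ne0$. With $q=w_2v_1/v_2$ this reads $w_1+q=1$ and $w_1^2+2w_1q=-1$, so $w_1=1\pm\sqrt2$. Only the lower sign is compatible with $|w_1|\le1$. Define

$$\tau=\sqrt2-1,\qquad R=\tau+\sqrt2=2\sqrt2-1,\qquad x_*=R\tau=5-3\sqrt2 .$$

The outcome then implements (1) if and only if

$$w_1=-\tau,\qquad w_2v_1=\sqrt2\,v_2\neq0, \tag{4}$$

and in that case it has probability $|v_2|^2$ for every input. These conditions are familiar from the static theory [1,4]. What feed-forward adds is that $w$ may be chosen after we learn which detector has fired.

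As in [2], a rotator of angle $\phi$ sends $H\to\cos\phi\,H+\sin\phi\,V$ and $V\to-\sin\phi\,H+\cos\phi\,V$. The three accepted outcomes of Fig. 1 have the rows

$$\begin{aligned}
D_2:&\quad w=(\cos\sigma\cos\theta,\,-\cos\rho\sin\theta), & v&=(\cos\sigma\sin\theta,\ \cos\rho\cos\theta),\\
D_\pm:&\quad w=(\cos\sigma\cos\theta,\,\mp\cos\rho\sin\theta), & v&=(\sin\sigma,\ \mp\sin\rho)/\sqrt2 .
\end{aligned} \tag{5}$$

We keep the angles $\theta\approx61.5^\circ$ and $\sigma\approx150.5^\circ$ of [2] and take $\rho\approx17.0^\circ$. Their exact values are given by

$$\cos\theta=\sqrt{\tau/R},\qquad \cos\sigma=-\sqrt{R\tau},\qquad \cos\rho=\sqrt{R/2},$$

with all sines positive. Then $\cos\sigma\cos\theta=-\tau$ and $\sin^2\theta=\sqrt2/R$. For $D_2$ we find $w_2v_1/v_2=R\sin^2\theta=\sqrt2$. For $D_\pm$ the same ratio is positive, and its square is

$$\frac{\cos^2\rho\,\sin^2\theta\,\sin^2\sigma}{\sin^2\rho}=\frac{(3\sqrt2-4)/\sqrt2}{(3-2\sqrt2)/2}=2 .$$

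All three outcomes therefore satisfy (4). Their total probability is

$$p_1=\sin^2\rho+\cos^2\rho\cos^2\theta=1-\cos^2\rho\sin^2\theta=1-\frac1{\sqrt2}. \tag{6}$$

Changing $\theta$ to $-\theta$ has the same effect on $w$ as flipping the sign of $V$ ahead of a fixed rotator. The only active element is therefore one Pockels cell. The outcomes $D_2$ and $D_+$ need no switching, and they contribute $\tau/2+\tau^2/4=1/4$, the static optimum.

The gain of $\tau^2/4\approx0.043$ comes from $D_-$. This outcome corresponds to finding the photon in the wrong detector of the gate of [1]. Scheel *et al.* [6] noted that at most $0.043$ could be recovered from that event, and they recovered $0.015$ with a fresh photon. All of it is recovered if the correction is made before the last ancilla mode is measured.

We can do better by extracting the side beam gradually and stopping at the first count. This idea, called bleeding, was introduced by Bartolucci *et al.* [8] for the generation of Bell states. Let $x_j=1-j\Delta$ for $j=0,\dots,m$, where $\Delta=(1-x_*)/m$, and define

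$$y_0=1,\qquad \frac{y_{j-1}}{y_j}=1+\frac\Delta2\Bigl(1-\frac{\tau^2}{x_j}\Bigr). \tag{7}$$

We use $m$ copies of the first stage of Fig. 1, each fed by the $H$ and $V$ components of the preceding main beam. The rotators are set so that, after stage $j$, these components have rows $(-\sqrt{x_j},0)$ and $(0,\sqrt{y_j})$, while the two detectors of that stage have rows

$$v_\pm=\bigl(\sqrt\Delta,\ \mp\sqrt{y_{j-1}-y_j}\,\bigr)/\sqrt2 .$$

If the first count is a single photon in one of these detectors, we skip the remaining stages and rotate the main beam by $\pm\theta_j$, where $\theta_j=\arccos(\tau/\sqrt{x_j})$. We accept if $D_2$ is then empty. The output row is

$$w=\Bigl(-\tau,\ \mp\sqrt{y_j(1-\tau^2/x_j)}\Bigr),$$

and (4) follows from (7). Stage $j$ thus contributes $y_{j-1}-y_j$ to the success probability.

If no stage gives a count, we rotate by $\theta$ and accept one photon at $D_2$. This is the first line of (5) with $\sqrt{y_m}$ in place of $\cos\rho$, so it satisfies (4) and contributes $y_m\tau/R$. The total is

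$$p_m=1-\frac{\sqrt2}{R}\,y_m=1-\frac{\sqrt2}{R}\prod_{j=1}^m\Bigl[1+\frac\Delta2\Bigl(1-\frac{\tau^2}{x_j}\Bigr)\Bigr]^{-1}. \tag{8}$$

For $m=1$ this is (6), and $p_2\approx0.2956$. Up to an error $O(1/m)$, the logarithm of the product is a Riemann sum. Hence $p_m=1-F(1)+O(1/m)$, where

$$F(x)=\frac{\sqrt2}{R}\exp\Bigl[-\frac12\int_{x_*}^{x}\Bigl(1-\frac{\tau^2}{t}\Bigr)dt\Bigr],\qquad x_*\le x\le1 . \tag{9}$$

Since $\sqrt2/R=(4+\sqrt2)/7$ and $F(1)=(\sqrt2/R)\,e^{-(1-x_*)/2}\,x_*^{-\tau^2/2}$, the limit $1-F(1)$ is the number $p_*$ in (2).

It remains to show that no protocol does better. We allow the signal, one ancilla photon, and any number of modes in vacuum or coherent states. At each step the protocol applies a passive interferometer to the unmeasured modes and counts the photons in one of them. It may then continue, declare failure, or declare success and name an output mode. Every choice may depend on all earlier counts, and the number of steps need not be bounded. On success the output must be exactly (1), for every input.

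Random choices only average over such protocols, so they need no separate treatment. Any mode that is lost or left over may be regarded as counted, with the result ignored. Because the required output is pure, each complete successful record of counts must send every input to a multiple of the state (1). By linearity the multiple is independent of the input.

The proof follows the matrix

$$M=I-\sum v^\dagger v=\begin{pmatrix}x&z\\ \bar z&y\end{pmatrix},$$

where the sum runs over the rows of the modes measured so far. By unitarity, $M$ is also the sum of $u^\dagger u$ over the rows $u$ of the unmeasured modes. Consequently $0\le M\le I$, and any output row $w$ chosen later satisfies $w^\dagger w\le M$.

Measuring a mode with row $v$ changes $M$ to $M'=M-v^\dagger v\ge0$. Call this step *useful* if some row $w$ satisfies both (4) and $w^\dagger w\le M'$. Define the potential

$$\Phi(M)=\begin{cases}(xy-|z|^2)/R^2, & x\le x_*,\\[2pt] \bigl(1-F(x)\bigr)\,y-G(x)\,|z|^2, & x\ge x_*,\end{cases}\qquad G(x)=\frac{\tau F(x)}{\sqrt2\,x}. \tag{10}$$

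The two expressions agree at $x_*$, because $1-F(x_*)=\tau/R=x_*/R^2$ and $G(x_*)=1/R^2$. Both $F$ and $G$ are decreasing, because $x_*>\tau^2$. We also have $\Phi\ge0$. This is clear for $x\le x_*$, and for $x\ge x_*$ the inequality $|z|^2\le xy$ gives $G|z|^2\le\tau y/R\le(1-F)y$. Finally, $\Phi(I)=p_*$.

We claim that

$$\Phi(M)-\Phi(M')\ \ge\ \begin{cases}0&\text{for every step},\\ |v_2|^2&\text{for a useful step}.\end{cases} \tag{11}$$

To prove this, put $M(s)=M-s\,v^\dagger v$ for $0\le s\le1$, and let $x,y,z$ now denote the entries of $M(s)$. With $\xi=\mathrm{Re}(z\,v_1\bar v_2)$ we have

$$\frac{dx}{ds}=-|v_1|^2,\qquad \frac{dy}{ds}=-|v_2|^2,\qquad \frac{d|z|^2}{ds}=-2\xi .$$

Either $x$ is constant along the segment or it passes through $x_*$ at most once. So $\Phi(M(s))$ is continuous and piecewise smooth, and it suffices to bound the rate $Q=-d\Phi/ds$ on each branch of (10). Throughout the segment $M(s)\ge M'\ge0$, and for a useful step $M(s)\ge w^\dagger w$.

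Take first $x\le x_*$, and let $h$ be the column $(v_2,-v_1)^T$. Then

$$R^2Q=x|v_2|^2+y|v_1|^2-2\xi=h^\dagger M(s)\,h\ge0 .$$

For a useful step, (4) gives

$$h^\dagger M(s)\,h\ge|w_1v_2-w_2v_1|^2=(\tau+\sqrt2)^2|v_2|^2=R^2|v_2|^2,$$

and so $Q\ge|v_2|^2$.

Now take $x\ge x_*$. Differentiating (10) gives

$$Q=(1-F)|v_2|^2-2G\xi-\bigl(F'y+G'|z|^2\bigr)|v_1|^2 .$$

Using $G'<0$ and $F'=-F\,(x-\tau^2)/(2x)$, we obtain

$$Q\ \ge\ (1-F)|v_2|^2+\frac{F}{2x}\Bigl[(x-\tau^2)\,y\,|v_1|^2-2\sqrt2\,\tau\,\xi\Bigr]. \tag{12}$$

The function $x(1-F)$ is increasing and equals $\tau^2$ at $x_*$, which implies $1-F\ge\tau^2F/(x-\tau^2)$. Inserting this and $\xi\le\sqrt{xy}\,|v_1v_2|$ into (12) gives

$$Q\ \ge\ \frac{F}{2x(x-\tau^2)}\Bigl[(x-\tau^2)\sqrt y\,|v_1|-\tau\sqrt{2x}\,|v_2|\Bigr]^2\ \ge\ 0 .$$

For a useful step, (4) also gives

$$0\le|v_1|^2\det\bigl(M(s)-w^\dagger w\bigr)=\bigl[(x-\tau^2)y-|z|^2\bigr]|v_1|^2-2\sqrt2\,\tau\,\xi-2x|v_2|^2 .$$

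The bracket in (12) is then at least $2x|v_2|^2$, so $Q\ge(1-F)|v_2|^2+F|v_2|^2=|v_2|^2$. This proves (11).

Summing (11) along any record of the protocol, with measured rows $v^{(1)},v^{(2)},\dots$, we find

$$\sum_{\text{useful }j}\bigl|v^{(j)}_2\bigr|^2\ \le\ \Phi(I)=p_* . \tag{13}$$

Without coherent light this completes the proof. Photon number conservation forces a successful record to contain exactly one count, say at step $j$. Before that step the record coincides with the record of no counts. By (4), step $j$ of the no-count record is useful, and the successful record has probability $|v_2^{(j)}|^2$. There is at most one successful record for each $j$, so (13) bounds the success probability.

With coherent light, fix a complete successful record of non-zero probability and commute all displacements through the interferometers. Detector $i$ then measures in a displaced Fock basis determined by the earlier counts. Let $|\varphi_i\rangle$ be the basis state it finds, and put

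$$e_i=\langle\varphi_i|0\rangle,\qquad d_i=\langle\varphi_i|1\rangle .$$

The displacement left on the output mode must vanish, because a non-zero displacement maps any non-zero state of bounded photon number to a state of unbounded photon number. In the amplitude for $|n\rangle\to|n\rangle$, exactly one of the $n+1$ input photons reaches the detectors. Since (3) is linear in $v$, that amplitude is $K_n(w,\tilde v)$, with

$$\tilde v=\sum_j d_j\Bigl(\prod_{i\ne j}e_i\Bigr)v^{(j)} .$$

Hence $(w,\tilde v)$ satisfies (4), and in particular $w_2\ne0$ and $\tilde v\ne0$. The amplitude for $|0\rangle\to|1\rangle$ is $w_2\prod_ie_i$, and it must vanish. So some $e_j$ is zero, and since $\tilde v\neq0$ this happens for exactly one $j$. Then $\tilde v$ is proportional to $v^{(j)}$, step $j$ is useful, and the record has probability

$$\Bigl(\prod_{i<j}|e_i|^2\Bigr)\,\bigl|v_2^{(j)}\bigr|^2\,|d_j|^2\,\Bigl(\prod_{i>j}|e_i|^2\Bigr). \tag{14}$$

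At each detector, $|e_i|^2$ and $|d_i|^2$ both sum to one over the possible outcomes. We may therefore regard the $|e_i|^2$ as the transition probabilities of a random record.

Now fix $j$ and the outcomes before step $j$. These determine $v^{(j)}$ and whether the step is useful. For each outcome at step $j$, the last factor of (14) sums to at most one over the successful continuations, since they are disjoint events for the random record. The factor $|d_j|^2$ then sums to at most one. Summing finally over $j$ and the earlier outcomes, we see that the success probability is at most the expectation of the left side of (13) for the random record. It is therefore at most $p_*$, which establishes (2). ∎

The gate of Fig. 1 thus achieves more than 98% of the largest success probability available with one ancilla photon. Compared with [2], it needs a rotator on the ancilla, a polarization analyser on the side beam, a delay and a switch, and it raises the success probability from $0.227$ to $0.293$. Two such gates in the controlled-sign circuit of [1] succeed with probability $3/2-\sqrt2\approx0.086$ in place of $1/16$.

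These values assume ideal components and number-resolving detectors. The bound (2) applies to exact gates and passive optics. It does not cover in-line squeezing or further non-classical ancillas, such as those used for gate teleportation in [1].

---

[1] E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).

[2] T. Rudolph and J.-W. Pan, "A simple gate for linear optics quantum computing", quant-ph/0108056.

[3] T. C. Ralph, A. G. White, W. J. Munro and G. J. Milburn, Phys. Rev. A **65**, 012314 (2001).

[4] S. Scheel and N. Lütkenhaus, New J. Phys. **6**, 51 (2004).

[5] J. Eisert, Phys. Rev. Lett. **95**, 040502 (2005).

[6] S. Scheel, W. J. Munro, J. Eisert, K. Nemoto and P. Kok, Phys. Rev. A **73**, 034301 (2006); quant-ph/0509075.

[7] K. Jacobs and J. P. Dowling, "Concatenated beam splitters, optical feed-forward and the nonlinear sign gate", quant-ph/0606217.

[8] S. Bartolucci *et al.*, "Creation of entangled photonic states using linear optics", arXiv:2106.13825.
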